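\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\T}{\mathbf T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}

\title{A multilinear polynomial Carleson--Hunt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $L^p$ estimates, pointwise sparse bounds and an endpoint estimate for
the supremum over all polynomial modulations of a multilinear
Calder\'on--Zygmund operator with Dini kernel. This extends both the theorem of
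Li and Muscalu and the polynomial Carleson theorem of Lie and Zorin-Kranich.
\end{abstract}

\maketitle

\section{Introduction}

The Carleson--Hunt theorem \cite{C}, \cite{H} has a multilinear generalization
and a polynomial one. The goal of this article is a single result which
contains and sharpens both.

Let $m$ be a function on $\R^n$ with
$|\partial^\alpha m(\xi)|\lesssim|\xi|^{-|\alpha|}$ for all $\alpha$ up to a
large order. For a tuple $f=(f_1,\dots,f_n)$ of Schwartz functions on $\R$, put
\[
C_m(f)(x):=\sup_{N\in\R^n}\Big|\int_{\R^n}m(\xi-N)
\prod_{j=1}^n\widehat{f_j}(\xi_j)e^{2\pi ix\xi_j}\,d\xi\Big|.
\]
Li and Muscalu \cite{LM} proved the following maximal version of the
Coifman--Meyer theorem.

\begin{theorem}\label{lm}
$C_m$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ whenever
\begin{equation}\label{range}
1<p_1,\dots,p_n\le\infty,\qquad \frac1p=\sum_{j=1}^n\frac1{p_j},\qquad 0<p<\infty.
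\end{equation}
\end{theorem}

The second generalization is due to Lie \cite{Lie} for the Hilbert kernel and
to Zorin-Kranich \cite{ZK} in general.

\begin{theorem}\label{zk}
Let $K$ be a H\"older continuous Calder\'on--Zygmund kernel on $\R^d$ whose
truncations are uniformly bounded on $L^2$. The supremum of
$|\int_{a<|x-y|<b}K(x,y)e^{iQ(y)}f(y)\,dy|$ over $0<a<b$ and over all real
polynomials $Q$ of degree at most $D$ defines a bounded operator on $L^p$ for
$1<p<\infty$.
\end{theorem}

Now fix integers $n,d,D\ge1$. From here on $|\cdot|$ is the maximum norm. For
$x\in\R^d$ and $y=(y_1,\dots,y_n)\in(\R^d)^n$ let $\rho(x,y):=\max_j|x-y_j|$.
Let $\omega$ be increasing and subadditive, and satisfy the Dini condition
$\int_0^1\omega(t)\,dt/t<\infty$. We consider kernels with
\begin{equation}\label{kernel}
|K(x,y)|\le\frac1{\rho(x,y)^{nd}},\qquad
|K(x,y)-K(x',y')|\le\frac{\omega(h/\rho(x,y))}{\rho(x,y)^{nd}},
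\end{equation}
the second bound being required when $h:=|(x,y)-(x',y')|\le\rho(x,y)/4$. Define
\begin{equation}\label{op}
\CC(f)(x):=\sup_{Q}\sup_{0<a<b}\Big|\int_{a<\rho(x,y)<b}K(x,y)e^{iQ(y)}
f_1(y_1)\cdots f_n(y_n)\,dy\Big|.
\end{equation}
Here $Q$ runs over all real polynomials of degree at most $D$ in the $nd$
variables jointly, so it may couple the different $y_j$. Let $T_*$ be the same
operator with $Q=0$ only. Our standing assumption is that
\begin{equation}\label{hyp}
T_*:L^{q_1}\times\dots\times L^{q_n}\to L^{q,\infty}
\quad\text{for one tuple }1\le q_j<\infty,\quad \frac1q=\sum_j\frac1{q_j}.
\end{equation}
This is necessary for what follows, since $T_*\le\CC$. By Cotlar's inequality it
holds for the kernels of bounded multilinear Calder\'on--Zygmund operators; see
\cite{GT}, and \cite{DHL} for the Dini case. The main result is the following.

\begin{theorem}\label{main}
$\CC$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ in the whole
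range \eqref{range}. If all the $p_j$ are finite, it is also bounded from
$\prod_jL^{p_j}(w_j)$ to $L^p(w)$, where $w=\prod_jw_j^{p/p_j}$, for all weights
in the class $A_{\vec p}$ of \cite{LOPTT}.
\end{theorem}

Theorem \ref{zk} is contained in the case $n=1$. For Theorem \ref{lm}, take
$D=1$ and $K(x,y)=\check m(x-y_1,\dots,x-y_n)$, and cut $\check m$ smoothly at
distance $\varepsilon$ from the origin. The outer part contributes
$O(\CC(f)+\prod_jMf_j)$, where $M$ is the Hardy--Littlewood maximal operator.
By Plancherel's theorem, the inner part contributes
$O(\|m\|_\infty\prod_j|f_j(x)|)$ in the limit $\varepsilon\to0$.

Theorem \ref{main} comes from a more precise statement. Write $\av g_I$ for the
mean of $g$ over a cube $I$, and put
\[
\Phi(t):=t\log(e+t)\log\log\log(e^{e^e}+t).
\]
Let $[g]_I$ be one of the two averages
\[
\frac r{r-1}\,\av{|g|^r}_I^{1/r}\quad(1<r\le2),\qquad\quad
\inf\{\tau>0:\av{\Phi(|g|/\tau)}_I\le1\},
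\]
and set
\[
\mathfrak a_I(f):=\sum_{j=1}^n[f_j]_I\prod_{i\ne j}\av{|f_i|}_I .
\]
In each term only one function carries more than its $L^1$ average. A family of
cubes is \emph{sparse} if its members $I$ contain pairwise disjoint sets $E_I$
with $|E_I|\ge\frac12 3^{-d}|I|$.

\begin{theorem}\label{sparse}
Let the $f_j$ have compact support and finite averages $[f_j]_I$. The following
hold for both averages, with a constant $C$ independent of $r$.

{\rm(a)} There is a sparse family $\mathcal S$ such that
$\CC(f)\le C\sum_{I\in\mathcal S}\mathfrak a_I(f)1_I$ almost everywhere.

{\rm(b)} If the $f_j$ are supported in a cube $I$, then for all $t\ge1$
\[
|\{x\in I:\CC(f)(x)>Ct^n\mathfrak a_I(f)\}|\le|I|/t.
\]
\end{theorem}

Thus, locally, $\CC$ maps $n$ copies of $L\log L\log\log\log L$ into
$L^{1/n,\infty}$.

Let us compare this with earlier work. For $n\ge2$ we know of no previous bound
for \eqref{op} with polynomial phases, and of no endpoint estimate of this kind
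for $C_m$. (A general weighted theory for maximally modulated multilinear
operators is developed in \cite{CIRXY}.) Three features appear to be new even
for $n=1$.
\begin{itemize}
\item The Dini condition suffices. Becker and Durcik \cite{BD} treat convolution
kernels on the line with $\int_0^1\omega(t)|\log t|^4\,dt/t<\infty$.
\item The constant grows like $(r-1)^{-1}$. Di Plinio and Fragkos \cite{DF}
proved this for linear phases and smooth multipliers. The general theorem of
\cite{BDJST} has $(r-1)^{-6}$ in a restricted weak type bound.
\item Antonov's class \cite{A} is reached for all polynomial phases.
\end{itemize}
By Kolmogorov's example, $\Phi(t)$ cannot be replaced by $t$. One may hope to
replace it by $t\log(e+t)$, and \emph{we have not been able to prove this}. The
$L\log L$ endpoint has recently been obtained for ordinary Fourier series
\cite{O} and for the Hilbert kernel with purely quadratic phases \cite{FKL}. In
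these two special cases our endpoint is weaker than the known one.

The proof uses neither Theorems \ref{lm} and \ref{zk} nor the Carleson--Hunt
theorem. Its outline is that of Carleson's original argument \cite{C}; compare
also \cite{DLTT}. One selects the large local coefficients, counts them by
orthogonality, and uses exponential integrability to pay only the logarithm of
their number. We add two ingredients. The first is a Bessel inequality in which
the separation grows with the number of selected phases (Lemma \ref{bessel}), so
that any power decay of correlations is enough. The second is a monotone size
whose increments absorb the errors caused by the Dini kernel. The splitting of
scales in Lemma \ref{mixed} follows \cite{RS} and \cite{SW}. Lemma \ref{iter} is
the argument of \cite{L} and \cite{LO}. The summation over heights in
Section \ref{local} goes back to \cite{A} and \cite{AR}.

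\section{Notation}

Constants implicit in $\lesssim$ may depend on $n,d,D,\omega$ and on the data in
\eqref{hyp}. Cubes are half-open with sides parallel to the axes, $\ell(I)$ is
the side length of $I$, and $3I$ is its concentric triple. We take $M$ to be
uncentered, and put
$\MM_r(f)(x):=\sup_{I\ni x}\prod_j\av{|f_j|^r}_I^{1/r}$. The least $\tau$ with
$\av{e^{|G|/\tau}}_I\le2$ is denoted by $\|G\|_{\exp,I}$.

Our hypotheses are invariant under translations and dilations, so any given cube
can be normalized to be $I_0:=[0,1)^d$. A dyadic cube $I$ has \emph{generation}
$s=s(I)$ if $\ell(I)=2^{-s}$. Its parent is $\widehat I$, and its
\emph{neighbours} are the $3^d$ dyadic cubes of generation $s$ in $3I$. The
dyadic cube of generation $s$ containing $x$ is $I_s(x)$.

Let $\PP$ be the space of real polynomials of degree at most $D$ on $\R^d$, and
let $\|P\|_I:=\ell(I)\sup_I|\nabla P|$. Then
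\begin{equation}\label{norm}
\|P\|_{I'}\le\frac{\ell(I')}{\ell(I)}\|P\|_I\quad(I'\subseteq I),\qquad
\|P\|_{3I}\lesssim\|P\|_I.
\end{equation}
For tuples of polynomials we take the maximum over the components.

Put $\delta:=1/(2D)$. Let $\Gamma$ be a real polynomial of degree at most $D$ on
$U=[-1,1]^N$, $N\le2nd$, and let $\gamma$ be the largest modulus of a coefficient
of a nonconstant monomial in $\Gamma$. We use the classical estimates \cite{SW},
\cite{RS}
\begin{equation}\label{vdc}
\Big|\int_Ue^{i\Gamma}\Big|\lesssim\gamma^{-1/D},\qquad
\int_U|\Gamma|^{-\delta}\lesssim\big(\sup_U|\Gamma|\big)^{-\delta}.
\end{equation}
After rescaling they give, for $P\in\PP$,
\begin{equation}\label{vdc2}
|\av{e^{iP}}_I|\lesssim\|P\|_I^{-\delta},\qquad
\av{(\ell(I)|\nabla P|)^{-\delta}}_I\lesssim\|P\|_I^{-\delta}.
\end{equation}

We may assume $\omega(t)\ge t$. Fix a Lipschitz function $\varphi$ equal to $1$
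on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let
$K_s:=K\cdot(\varphi(2^s\rho)-\varphi(2^{s+1}\rho))$ and
\[
T^Q_s(f)(x):=\int K_s(x,y)e^{iQ(y)}\prod_jf_j(y_j)\,dy,\qquad T_s:=T_s^0.
\]
By \eqref{kernel}, $|K_s|\lesssim2^{snd}$, and at all points
\begin{equation}\label{smooth}
|K_s(x,y)-K_s(x',y')|\lesssim2^{snd}\omega(2^s|(x,y)-(x',y')|).
\end{equation}
Let $I=I_s(x)$. Since $K_s(x,\cdot)$ lives on $(3I)^n$,
\begin{equation}\label{single}
|T_s^Q(f)(x)|\lesssim\prod_j\av{|f_j|}_{3I}.
\end{equation}
If $f_j$ is supported in a cube $L$ and has mean zero, then \eqref{smooth} gives
\begin{equation}\label{zero}
|T_s(f)(x)|\lesssim\omega(2^s\ell(L))\frac{\|f_j\|_1}{|I|}
\prod_{i\ne j}\av{|f_i|}_{3I}.
\end{equation}
Finally, if $2^{-u-1}<b\le2^{-u}$ and $2^{-v-1}<a\le2^{-v}$, the integral in
\eqref{op} equals
\begin{equation}\label{trunc}
\sum_{s=u}^vT_s^Q(f)(x)+O\Big(\prod_j\av{|f_j|}_{3I_u(x)}
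+\prod_j\av{|f_j|}_{3I_v(x)}\Big).
\end{equation}

\section{Local estimates}\label{local}

Here we reduce both theorems to one estimate for bounded functions. Let $\CC_I$
be defined by \eqref{op} with the restriction $b\le\ell(I)$. On $I$, the function
$\CC_I(f)$ depends only on the $f_j1_{3I}$.

\begin{proposition}\label{key}
For each $\eta>0$ there is $C_\eta$ with the following property. If $B\ge2$,
$|f_j|\le B$ and $\av{|f_j|}_{3I}\le1$ for all $j$, then
\[
|\{x\in I:\CC_I(f)(x)>C_\eta\log B\}|\le\eta|I|.
\]
\end{proposition}

Its proof occupies Sections \ref{model}--\ref{last}. The next lemma does not
depend on it, and is also valid for $D=0$.

\begin{lemma}\label{iter}
Suppose that for each dyadic $I\subseteq I_0$ we have a number
$\mathfrak b(I)\ge\prod_j\av{|f_j|}_{3I}$ with
$|\{x\in I:\CC_I(f)(x)>\mathfrak b(I)\}|\le2^{-d-3}|I|$. Then there are families
$\mathcal S_0=\{I_0\},\mathcal S_1,\dots$ of disjoint dyadic cubes such that
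\[
\CC_{I_0}(f)\lesssim\sum_{i\ge0}\sum_{I\in\mathcal S_i}\mathfrak b(I)1_I
\quad\text{a.e. on }I_0.
\]
The cubes of $\mathcal S_{i+1}$ lie in cubes of $\mathcal S_i$ and fill at most
half of each.
\end{lemma}

\begin{proof}
Given $I$, let $E\subseteq I$ be the set where $\CC_I(f)>\mathfrak b(I)$ or
$\MM_1(f1_{3I})>C\mathfrak b(I)$. For large $C$, the weak type of $M$ gives
$|E|\le2^{-d-2}|I|$. The maximal dyadic $I'\subset I$ with
$|I'\cap E|>2^{-d-1}|I'|$ cover $E$ up to a null set and fill at most half of
$I$. By maximality, each of them contains a point $x'\notin E$.

For $x\in I'$, split the integrals defining $\CC_I(f)(x)$ at $\rho=\ell(I')$. The
inner part is at most $\CC_{I'}(f)(x)$. By \eqref{trunc} and \eqref{smooth}, the
outer part differs from the corresponding integral at $x'$ by
\[
\lesssim\Big(1+\sum_{s\le s(I')}\omega(2^s\ell(I'))\Big)\MM_1(f1_{3I})(x')
\lesssim\mathfrak b(I).
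\]
Hence $\CC_I(f)\le C\mathfrak b(I)+\sum_{I'}\CC_{I'}(f)1_{I'}$ a.e.\ on $I$. Now
iterate. Almost every point lies in only finitely many of the cubes produced.
\end{proof}

\begin{corollary}\label{exp}
If $|g_j|\le1$ for all $j$ and $J$ is dyadic, then
\[
\Big\|\sup_{s(J)\le u\le v}\Big|\sum_{s=u}^vT_s(g)\Big|\Big\|_{\exp,J}\lesssim1.
\]
\end{corollary}

\begin{proof}
Normalize $J=I_0$. By \eqref{hyp}, Lemma \ref{iter} applies with $D=0$ and with
$\mathfrak b$ a large constant. The cubes of $\mathcal S_i$ have total measure
at most $2^{-i}$. Conclude by \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
We first show that for every cube $I$ and $t\ge1$,
\begin{equation}\label{weak}
|\{x\in I:\CC_I(f)(x)>Ct^n\mathfrak a_{3I}(f)\}|\le|I|/t.
\end{equation}
Normalize $I=I_0$ and $\av{|f_j|}_{3I}=1$, with $f_j$ supported in $3I$. Let
$B_0\ge4$, $B_l:=B_0^{2^l}$ for $l\ge1$, and $B_{-1}:=0$. Put
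$f_j^l:=f_j1_{|f_j|\le B_l}$. By telescoping,
$\CC_I(f)\le\sum_{l\ge0}\sum_j\CC_I(g^{l,j})$, where
\[
g^{l,j}:=(f_1^l,\dots,f_{j-1}^l,\ f_j^l-f_j^{l-1},\ f_{j+1}^{l-1},\dots,f_n^{l-1}).
\]
Fix $g=g^{l,j}$. For dyadic $J\subseteq I$, apply Proposition \ref{key} to the
functions $g_i/(\av{|g_i|}_{3J}+B_l^{-1})$, which are bounded by $B_l^2$. It
shows that Lemma \ref{iter} applies to $g$ with
$\mathfrak b(J)=C\log B_l\prod_i(\av{|g_i|}_{3J}+B_l^{-1})$.

Let $Y$ be the part of $I$ where $Mf_i\le t$ for all $i$. Then
$|I\setminus Y|\lesssim1/t$, and a.e.\ on $Y$
\[
\CC_I(g)\lesssim t^{n-1}W_{l,j},\qquad
W_{l,j}:=\log B_l\sum_{J}\av{|g_j|+B_l^{-1}}_{3J}1_J,
\]
the sum being over the cubes given by the lemma. Sparse averaging operators are
of weak type $(1,1)$, uniformly in the family \cite[Theorem E]{CCDO}. We also
have the inequality
$\|\sum_lW_l\|_{1,\infty}\lesssim\sum_l\log(l+2)\|W_l\|_{1,\infty}$ of \cite{K}.
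Therefore $\|\sum_{l,j}W_{l,j}\|_{1,\infty}\lesssim\mathfrak e$, where
\[
\mathfrak e:=\sum_{l\ge0}\log(l+2)\log B_l
\Big(B_l^{-1}+\sum_j\av{|f_j|1_{|f_j|>B_{l-1}}}_{3I}\Big).
\]
So \eqref{weak} follows once $B_0$ is chosen with
$\mathfrak e\lesssim\sum_j[f_j]_{3I}$.

For the $L^r$ average, let $A:=\max_j\av{|f_j|^r}_{3I}^{1/r}\ge1$ and
$B_0:=(2A)^{r/(r-1)}$. For $l\ge1$ the averages in $\mathfrak e$ are at most
$A^rB_{l-1}^{1-r}\le2^{-2^{l-1}}$. Hence
$\mathfrak e\lesssim\log B_0\lesssim\frac r{r-1}A$.

For the Orlicz average, take $B_0=4$. Summing in $l$ first gives
$\mathfrak e\lesssim1+\sum_j\av{\Phi(|f_j|)}_{3I}$. For $A\ge1$ one has
$\Phi(\tau)\lesssim A\tau+A\Phi(\tau/A)$, as is seen by separating the cases
$\tau\le A^2$ and $\tau>A^2$. With $A=[f_j]_{3I}$ this gives
$\av{\Phi(|f_j|)}_{3I}\lesssim[f_j]_{3I}$. This proves \eqref{weak}.

Part (b) follows, since in that case $\CC(f)=\CC_I(f)$ on $I$ and
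$\mathfrak a_{3I}(f)\le\mathfrak a_I(f)$.

For (a), take a cube $I^*$ containing the supports. Partition $\R^d$ into $I^*$
and the $3^d-1$ translates of $3^iI^*$ which tile $3^{i+1}I^*\setminus3^iI^*$,
$i\ge0$. For each cube $I$ of this partition, $3I$ contains the supports, so
$\CC(f)\le\CC_I(f)+C\prod_j\av{|f_j|}_{3I}$ on $I$. By \eqref{weak},
Lemma \ref{iter} applies on $I$ with $\mathfrak b(J)=C\mathfrak a_{3J}(f)$. The
triples of all the resulting cubes form a sparse family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fatou's lemma we may take the $f_j$ bounded with compact support. Let $w=1$ in
the unweighted case. In both cases $w\in A_\infty$, and for some $r\in(1,2]$ the
operator $\MM_r$ obeys the bound claimed for $\CC$. For $A_{\vec p}$ weights
these facts are proved in \cite{LOPTT}.

We have $w(I)\lesssim w(E_I)$, and $\mathfrak a_I(f)\lesssim\MM_r(f)$ on $I$. For
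$p\le1$, Theorem \ref{sparse} gives
\[
\int\CC(f)^pw\lesssim\sum_I\mathfrak a_I(f)^pw(E_I)\lesssim\int\MM_r(f)^pw.
\]
For $p>1$ and $g\ge0$ it gives $\int\CC(f)gw\lesssim\int\MM_r(f)(M_wg)w$. Here
$M_w$ is the maximal operator of the doubling measure $w\,dx$, which is bounded
on $L^{p'}(w)$. Duality finishes the proof.
\end{proof}

\section{A discretized model}\label{model}

We turn to Proposition \ref{key}, with $I=I_0$ and $f_j$ supported in $3I_0$. Let
$\DD$ be the set of dyadic cubes in $3I_0$ of generation at least $0$. Fix
$C_0>n3^d$, and call $L\in\DD$ \emph{heavy} if $\sum_j\av{|f_j|}_L>C_0$. Let $X$
be the set of $x\in I_0$ which lie in no $3L$ with $L$ heavy. Considering maximal
heavy cubes, we get $|I_0\setminus X|\le n9^d/C_0$. We choose $C_0$ so that this
is at most $\eta/2$, and from now on constants may depend on $C_0$.

For $x\in X$ and $s\ge0$, no neighbour of $I_s(x)$ lies in a heavy cube, so
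$\av{|f_j|}_{3I_s(x)}\le C_0$. By \eqref{trunc}, monotone convergence and
Chebyshev's inequality, it is enough to prove, uniformly in $S\ge0$, that
\begin{equation}\label{goal}
\int_X\sup_Q\sup_{0\le u\le v\le S}\Big|\sum_{s=u}^vT_s^Q(f)\Big|\lesssim\log B.
\end{equation}
We first separate the variables in the phase.

\begin{lemma}\label{mixed}
Given $x\in X$, $Q$ and $0\le u\le v$, there are $P_1,\dots,P_n\in\PP$ and
$u'\ge u$ such that
\[
\Big|\sum_{s=u}^vT_s^Q(f)(x)-\sum_{s=u'}^v
T_s(e^{iP_1}f_1,\dots,e^{iP_n}f_n)(x)\Big|\lesssim\log B.
\]
\end{lemma}

\begin{proof}
Expand $Q$ about $(x,\dots,x)$. Write it as $\sum_jP_j(y_j)$ plus the terms which
involve at least two of the variables $y_j$, and let $c_\beta$ be the
coefficients of the latter. Put $\gamma_s:=\max_\beta|c_\beta|2^{-s\deg\beta}$,
so that $\gamma_{s+1}\le\gamma_s/4$. Let $u'$ be the first $s\ge u$ with
$\gamma_s\le1$. For $s\ge u'$, deleting the mixed terms changes $T_s^Q(f)(x)$ by
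$O(\gamma_s)$, and these errors add up to $O(1)$.

Now let $\gamma_s>1$, and rescale $\{y:\rho(x,y)\le2^{-s}\}$ to $[-1,1]^{nd}$.
The rescaled phase contains a monomial $z^\alpha\zeta^\beta$, with
$\alpha,\beta\ne0$, whose coefficient has modulus $\gamma_s$. Here $z$ is one of
the $y_j$ and $\zeta$ collects the others. If $|g|,|g'|\le1$, two applications of
the Cauchy--Schwarz inequality give
\[
\Big|\iint e^{iQ(z,\zeta)}g(z)g'(\zeta)\Big|^4\lesssim
\int e^{i(Q(z,\zeta)-Q(z',\zeta)-Q(z,\zeta')+Q(z',\zeta'))}
\lesssim\gamma_s^{-1/D}.
\]
The last step is \eqref{vdc}, since $z^\alpha\zeta^\beta$ keeps its coefficient.

Divide the cube into $O(\varepsilon^{-nd})$ congruent cubes of side at most
$\varepsilon$, and replace $K_s$ by a constant on each of them. By \eqref{smooth}
the error is $O(\omega(\varepsilon))$. The indicator of a small cube is a tensor
product, so each small cube contributes $O(B^n\gamma_s^{-1/(4D)})$. Take
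$\varepsilon=\gamma_s^{-c}$ with $c=1/(8Dnd)$. Together with \eqref{single}, this
gives
\[
|T_s^Q(f)(x)|\lesssim\omega(\gamma_s^{-c})+\min(1,B^n\gamma_s^{-c}).
\]
As $\gamma_{u'-1-i}\ge4^i$, the sum over $u\le s<u'$ is $O(\log B)$.
\end{proof}

Next let $\LL$ consist of the maximal cubes in $\DD$ which are heavy or have
generation $S+1$. They partition $3I_0$, and $\av{|f_j|}_L\le C_1:=2^dC_0$ for
$L\in\LL$. For $P\in\PP$ put
\[
h_j^P:=\sum_{L\in\LL}\av{e^{iP}f_j}_L1_L,\qquad\text{so that }|h_j^P|\le C_1.
\]
If $x\in X$ and $0\le s\le S$, each $L\in\LL$ meeting $3I_s(x)$ lies strictly
inside a neighbour of $I_s(x)$. Replace the functions $e^{iP_j}f_j$ by
$h_j^{P_j}$ one at a time. By \eqref{zero}, this changes $T_s$ at $x$ by
\[
\lesssim\sum_{L\in\LL,\ L\subset3I_s(x)}\omega(2^s\ell(L))2^{sd}|L|.
\]
This bound does not involve the $P_j$. Summed over $s$ and integrated over $X$,
it is $\lesssim\sum_L|L|\sum_{k\ge1}\omega(2^{-k})\lesssim1$. So \eqref{goal}
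follows from the next statement.

\begin{proposition}\label{discrete}
One has
\[
\int_X\sup_{\vec P\in\PP^n}\sup_{0\le u\le v\le S}
\Big|\sum_{s=u}^vT_s(h_1^{P_1},\dots,h_n^{P_n})\Big|\lesssim\log B.
\]
\end{proposition}

\section{Sizes and trees}

Let $\mathcal G$ be the set of cubes in $\DD$ which strictly contain a cube of
$\LL$. They are not heavy, their generation is at most $S$, and all cubes of
generation $0$ are among them. For $J\in\mathcal G$, let $\mu(J,P)$ be the
maximum of $|\av{e^{iP}f_j}_{J'}|$ over $j$ and over the children $J'$ of $J$.
For $I\in\DD$ define
\[
\Lambda(I,P):=\sup\{\mu(J,P')-\|P-P'\|_I:\ I\subseteq J\in\mathcal G,\ P'\in\PP\}.
\]
By \eqref{norm}, for $I'\subseteq I$ we have
\begin{equation}\label{lam}
0\le\Lambda(I,P)\le\Lambda(I',P)\le C_1,\qquad
|\Lambda(I,P)-\Lambda(I,P')|\le\|P-P'\|_I.
\end{equation}
Moreover
\begin{equation}\label{dom}
|\av{h_j^P}_{I'}|\le\Lambda(I,P)\quad\text{for every child $I'$ of $I$}.
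\end{equation}
Indeed, take $J=I$ if $I\in\mathcal G$, and $J=\widehat L$ if
$I\subseteq L\in\LL$.

Write $\Lambda_u(y,P):=\Lambda(I_u(y),P)$. Let $\DD_0$ be the set of dyadic
subcubes of $I_0$ of generation at most $S$. For $I\in\DD_0$, define the
\emph{size at depth} $k\ge0$ and, for $k\ge1$, its increment by
\[
\sigma_k(I,P):=\av{\Lambda_{s(I)+k}(\cdot,P)}_{3I},\qquad
\alpha_k(I,P):=\sigma_k(I,P)-\sigma_{k-1}(I,P).
\]
Then $0\le\alpha_k\le\sigma_k\le C_1$, and by \eqref{norm} and \eqref{lam}
\begin{equation}\label{lip}
|\alpha_k(I,P)-\alpha_k(I,P')|\lesssim2^{-k}\|P-P'\|_I.
\end{equation}
The \emph{tree} $\T_k(P,\lambda)$ is the set of $I\in\DD_0$ such that
$\sigma_k(J,P)\le\lambda$ for all dyadic $J$ with $I\subseteq J\subseteq I_0$.
For a tuple $\vec P$ we put $\T_k(\vec P,\lambda):=\bigcup_j\T_k(P_j,\lambda)$.
A single tree is controlled as follows.

\begin{lemma}\label{tree}
Let $P\in\PP$ and $\lambda>0$.

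{\rm(a)} For each $j$ there is a function $g_j$, depending on $P$ and $\lambda$,
with $|g_j|\lesssim\lambda$ and the following property. If
$x\in I\in\T_0(P,\lambda)$ and the other $n-1$ entries are bounded by $C_1$, then
\[
|T_{s(I)}(\dots,h_j^P-g_j,\dots)(x)|\lesssim
\sum_{k\ge1}\omega(2^{-k})\alpha_k(I,P).
\]

{\rm(b)} For $J\in\DD_0$, and uniformly in $k\ge1$,
\[
\Big\|\sum_{I\in\T_k(P,\lambda),\ I\subseteq J}\alpha_k(I,P)1_I
\Big\|_{\exp,J}\lesssim\lambda.
\]
\end{lemma}

We assume this for now and prove it in Section \ref{last}.

\section{Phase space decompositions}

In this section we count the phases of large size. A \emph{pair} is
$\pi=(I_\pi,P_\pi)$, where $I_\pi\in\DD$ has generation at most $S$ and
$P_\pi\in\PP$. The \emph{counting function} of a family of pairs is
$\sum_\pi1_{I_\pi}$.

\begin{lemma}\label{bessel}
Let $F$ be a bounded function on $3I_0$ with values in a Hilbert space, and let
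$\theta,\varepsilon>0$. Suppose that each $\pi$ in a set $\Pi$ of pairs carries a
function $\phi_\pi$ with $|\phi_\pi|\le1_{I_\pi}$, such that
\[
\operatorname{Re}\int\av{F,\phi_\pi}\ge\varepsilon|I_\pi|,\qquad
\Big|\int\av{\phi_\pi,\phi_{\pi'}}\Big|\lesssim
|I_\pi|(\theta\|P_\pi-P_{\pi'}\|_{I_\pi})^{-\delta}
\quad(I_\pi\subseteq I_{\pi'}).
\]
Then there are a finite $\FF\subseteq\Pi$, with counting function $N$, and
positive integers $\rk(\pi)$, $\pi\in\FF$, with the following properties.

{\rm(i)} For $\pi\in\FF$, at least $\rk(\pi)$ pairs of $\FF$ have cubes
containing $I_\pi$.

{\rm(ii)} For each $(I,P)\in\Pi$ there is $\pi\in\FF$ with $I\subseteq I_\pi$ and
$\theta\|P-P_\pi\|_I\le\rk(\pi)^{2/\delta}$.

{\rm(iii)} $\|N\|_p\lesssim_p\varepsilon^{-2}\||F|^2\|_p$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
Go through the cubes in order of increasing generation. At the cube $I$, as long
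as some $(I,P)\in\Pi$ violates (ii) for the pairs selected so far, select it. Its
rank is the number of pairs selected so far, itself included, whose cubes contain
$I$. Then (i) holds.

Let $\pi$ be selected. The earlier pairs $\pi'$ whose cubes meet $I_\pi$ have
$I_{\pi'}\supseteq I_\pi$, and their ranks are $1,\dots,\rk(\pi)-1$, each
occurring once. By the selection rule,
\[
\sum_{\pi'\text{ earlier}}\Big|\int\av{\phi_\pi,\phi_{\pi'}}\Big|
\lesssim|I_\pi|\sum_{i\ge1}i^{-2}\lesssim|I_\pi|.
\]
So $\|\sum\phi_\pi\|_2^2\lesssim\sum|I_\pi|$ for every finite set of selected
pairs. Pairing with $F$ and using Cauchy--Schwarz, we get for every $J\in\DD$
\begin{equation}\label{pack}
\sum_{I_\pi\subseteq J}|I_\pi|\lesssim\varepsilon^{-2}\int_J|F|^2.
\end{equation}
In particular the selection ends, which gives (ii). For $g\ge0$ and $t>0$, apply
\eqref{pack} to the maximal $J\in\DD$ with $\av g_J>t$, and integrate in $t$.
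This yields
\[
\int Ng=\sum_\pi|I_\pi|\av g_{I_\pi}\lesssim\varepsilon^{-2}\int|F|^2Mg,
\]
and (iii) follows by duality.
\end{proof}

\begin{lemma}\label{forest}
Let $k\ge0$ and $0<\lambda\le C_1$. There is a finite family $\FF$ of pairs in
$\DD_0\times\PP$, repetitions allowed, whose counting function satisfies
$\|N\|_n\lesssim(B/\lambda)^8$ and which has the following property. If
$\sigma_k(I,P)>\lambda$, then there is $(J,R)\in\FF$ with
\[
I\subseteq J,\qquad 2^{-k}\|P-R\|_I\le C_2\inf_IN^{2/\delta}.
\]
The constants do not depend on $k$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{bessel} twice.

\emph{Step 1.} Let $\Pi$ consist of the $(J,P)$ with $J\in\mathcal G$ and
$\mu(J,P)>\lambda/2$. Take $F=(f_1,\dots,f_n)$, with values in $\mathbb C^n$. If
$j$ and $J'$ realize $\mu(J,P)$, let $\phi_{(J,P)}$ be the appropriate unimodular
multiple of $e^{-iP}1_{J'}\mathbf e_j$. By \eqref{vdc2} and \eqref{norm}, the
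hypotheses hold with $\theta=1$ and $\varepsilon=2^{-d-1}\lambda$. We obtain
$\FF_1$, with $\|N_1\|_p\lesssim_p(B/\lambda)^2$.

Suppose $\Lambda(L,P)>\lambda/2$. By definition there is $(J,P')\in\Pi$ with
$L\subseteq J$ and $\|P-P'\|_L\le C_1$. By (ii), there is therefore
$\pi=\pi(L,P)\in\FF_1$ with
\begin{equation}\label{near}
L\subseteq I_\pi,\qquad\|P-P_\pi\|_L\lesssim\rk(\pi)^{2/\delta}.
\end{equation}

\emph{Step 2.} Now let $\Pi$ consist of the pairs $(I,P)$ with
$\av{\Lambda_{s(I)+k}(\cdot,P)}_I>\lambda$. The cubes $L\subseteq I$ of
generation $s(I)+k$ with $\Lambda(L,P)>\lambda/2$ have total measure at least
$\lambda|I|/(2C_1)$. We work in $\ell^2(\FF_1)$. On each of these cubes put
\[
\phi_{(I,P)}:=\rk(\pi)^{-1}\mathbf e_\pi,\qquad\pi=\pi(L,P),
\]
and put $\phi_{(I,P)}:=0$ elsewhere. Let
$F:=\sum_{\pi\in\FF_1}\rk(\pi)1_{I_\pi}\mathbf e_\pi$. Then $|F|^2\le N_1^3$, and
$\av{F,\phi_{(I,P)}}=1$ on the cubes $L$ just described.

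Let $I\subseteq I'$, and suppose $\av{\phi_{(I,P)},\phi_{(I',P')}}\ne0$ at a
point $y$. Then both functions use the same $\pi$ at $y$, and the inner product
is $\rk(\pi)^{-2}$. By \eqref{near},
$|\nabla(P-P')(y)|\lesssim2^{s(I)+k}\rk(\pi)^{2/\delta}$. Hence on $I$
\[
|\av{\phi_{(I,P)},\phi_{(I',P')}}|\lesssim
\big(2^{-k}\ell(I)|\nabla(P-P')|\big)^{-\delta}.
\]
By the second bound in \eqref{vdc2}, Lemma \ref{bessel} applies with
$\theta=2^{-k}$ and $\varepsilon=\lambda/(2C_1)$. We obtain $\FF_2$, with
$\|N_2\|_n\lesssim\lambda^{-2}\|N_1^3\|_n\lesssim(B/\lambda)^8$.

\emph{Step 3.} Let $\FF$ consist of the $(J,P_\pi)$ with $\pi\in\FF_2$ and
$J\subseteq I_0$ a neighbour of $I_\pi$. On $I_0$ we have
$N=\sum_{\FF_2}1_{3I_\pi}$. Since $\int Ng\lesssim\int N_2Mg$ for $g\ge0$, we get
$\|N\|_n\lesssim\|N_2\|_n$. By (i), $N\ge\rk(\pi)$ on $3I_\pi\cap I_0$.

If $\sigma_k(I,P)>\lambda$, then $(I',P)$ belongs to the set $\Pi$ of Step 2 for
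some neighbour $I'$ of $I$. Take $\pi\in\FF_2$ as in (ii). Then $I$ lies in a
neighbour of $I_\pi$, and $\|P-P_\pi\|_I\lesssim\|P-P_\pi\|_{I'}$ by
\eqref{norm}. The claim follows.
\end{proof}

\section{Summing over the trees}

The following lemma converts estimates for one phase into estimates for the
supremum over all phases.

\begin{lemma}\label{chain}
Let $k\ge0$, $1\le\nu\le n$ and $Y\subseteq I_0$. For $x\in Y$, $0\le s\le S$ and
$\vec P\in\PP^\nu$, let $z_s(x,\vec P)\in\mathbb C$ and $e_s(x,\vec P)\ge0$ be
given. Assume the following, with constants independent of $k$.

{\rm(i)} Both $z_s(x,\cdot)$ and $e_s(x,\cdot)$ are $O(2^{-k})$-Lipschitz for
$\|\cdot\|_{I_s(x)}$.

{\rm(ii)} If $I_s(x)\in\T_k(\vec P,\lambda)$, then
$|z_s(x,\vec P)|\lesssim\lambda+e_s(x,\vec P)$.

{\rm(iii)} For all $J\in\DD_0$, $\vec R\in\PP^\nu$ and $\lambda>0$ there is
$G=G_{J,\vec R,\lambda}\ge0$ with $\|G\|_{\exp,J}\lesssim\lambda$, such that
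\[
\Big|\sum_{s=u}^vz_s(x,\vec R)\Big|\lesssim G(x)+\sum_{s=u}^ve_s(x,\vec R)
\]
whenever $x\in J\cap Y$, $s(J)\le u\le v$ and $I_v(x)\in\T_k(\vec R,\lambda)$.

Then there is $W\ge0$ with $\int_{I_0}W\lesssim\log B$, uniformly in $k$, such
that for all $x\in Y$, $\vec P$ and $0\le u\le v\le S$,
\[
\Big|\sum_{s=u}^vz_s(x,\vec P)\Big|\lesssim W(x)+\sum_{s=0}^Se_s(x,\vec P).
\]
\end{lemma}

\begin{proof}
Put $\lambda_l:=2^{-l}C_1$. For $l\ge1$, let $\FF_l$ and $N_l$ come from
Lemma \ref{forest} with $\lambda=\lambda_l$, and let $A_l:=1+C_2N_l^{2/\delta}$.
Fix $x$ and $\vec P$, and write $I_s=I_s(x)$. Say that $s$ is
\emph{$l$-captured} if for every $j\le\nu$ there is $(J_j,R_j)\in\FF_l$ with
\begin{equation}\label{cap}
I_s\subseteq J_j,\qquad2^{-k}\|P_j-R_j\|_{I_s}\le A_l(x).
\end{equation}
No $s$ is $0$-captured. If $s$ is $l$-captured, then so is $s+1$.

We claim that if $s$ is not $l$-captured, then
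\begin{equation}\label{claim}
I_s\in\T_k(\vec P',\lambda_l)\quad\text{whenever }\
2^{-k}\|\vec P'-\vec P\|_{I_s}\le1.
\end{equation}
For $l=0$ this holds because $\sigma_k\le C_1$. For $l\ge1$, let $j$ be an index
for which \eqref{cap} cannot be met. Suppose $\sigma_k(J',P_j')>\lambda_l$ for
some $J'\supseteq I_s$. Lemma \ref{forest} gives $(J,R)\in\FF_l$ with
$J'\subseteq J$ and $2^{-k}\|P_j'-R\|_{J'}\le A_l(x)-1$. By \eqref{norm} and the
triangle inequality, this pair satisfies \eqref{cap}, a contradiction.

Let $l(s)$ be the least $l$ for which $s$ is $l$-captured. It is a nonincreasing
function of $s$. If $l(s)=\infty$, then \eqref{claim} and (ii) give
$|z_s|\lesssim e_s$.

For finite $l$, the $s\in[u,v]$ with $l(s)=l$ form an interval $[u_l,v_l]$, which
we may suppose nonempty. None of them is $(l-1)$-captured. Take the pairs in
\eqref{cap} for $s=u_l$, and put $J:=\bigcap_jJ_j$ and $\vec R:=(R_j)_j$. By
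\eqref{norm},
\[
2^{-k}\|\vec P-\vec R\|_{I_s}\le2^{u_l-s}A_l(x)\qquad(s\ge u_l).
\]
For the first $\lceil\log_2(2^lA_l(x))\rceil$ values of $s$ in the interval, use
\eqref{claim} and (ii). Each contributes $O(2^{-l}+e_s(x,\vec P))$.

Over the remaining values, if there are any, the numbers
$2^{-k}\|\vec P-\vec R\|_{I_s}$ add up to at most $2^{1-l}\le1$. By (i), we can
therefore pass from $\vec P$ to $\vec R$ in $z_s$, and back in $e_s$, at a total
cost $O(2^{-l})$. By \eqref{claim}, $I_{v_l}\in\T_k(\vec R,\lambda_{l-1})$, so
(iii) applies. Altogether
\[
\Big|\sum_{s=u_l}^{v_l}z_s(x,\vec P)\Big|\lesssim
2^{-l}\log(2^{l}A_l(x))+G_l(x)+\sum_{s=u_l}^{v_l}e_s(x,\vec P).
\]
Here $G_l(x)$ is the maximum of $G_{J,\vec R,\lambda_{l-1}}(x)$ over all
$\nu$-tuples of pairs from $\FF_l$ with $x\in J=\bigcap_jJ_j$, and is $0$ if
there are none. It does not depend on $\vec P$.

Put $W:=\sum_{l\ge1}\big(2^{-l}\log(2^lA_l)+G_l\big)$. The measures $|J|$ of all
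these $\nu$-tuples add up to $\int N_l^\nu\le\int N_l^n$. Hence, for a suitable
$\tau\lesssim2^{-l}$, Jensen's inequality gives
\[
\exp\Big(\frac1\tau\int_{I_0}G_l\Big)\le\int_{I_0}e^{G_l/\tau}
\le1+2\int N_l^n\lesssim(2^lB)^{8n}.
\]
So $\int G_l\lesssim2^{-l}\log(2^lB)$. Jensen's inequality also gives
$\int_{I_0}\log A_l\lesssim\log(2^lB)$. Summing over $l$ proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{discrete}}

Fix $k\ge1$. Apply Lemma \ref{chain} with $\nu=1$, $Y=I_0$,
$z_s(x,P)=\alpha_k(I_s(x),P)$ and $e_s=0$. Its three hypotheses are \eqref{lip},
the inequality $\alpha_k\le\sigma_k$, and Lemma \ref{tree}(b). Therefore
\begin{equation}\label{marc}
\int_{I_0}\sup_{P\in\PP}\sum_{s=0}^S\alpha_k(I_s(x),P)\,dx\lesssim\log B,
\quad\text{uniformly in }k.
\end{equation}

Now apply the same lemma at depth $0$, with $\nu=n$, $Y=X$ and
\begin{align*}
z_s(x,\vec P)&:=e^{-i\sum_jP_j(x)}\,T_s(h_1^{P_1},\dots,h_n^{P_n})(x),\\
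e_s(x,\vec P)&:=\sum_{j=1}^n\sum_{k\ge1}\omega(2^{-k})\alpha_k(I_s(x),P_j).
\end{align*}
For $e_s$, hypothesis (i) follows from \eqref{lip}. For $z_s$, recall that the
cubes of $\LL$ meeting $3I_s(x)$ lie inside it. Hence on $3I_s(x)$
\[
|e^{-iP(x)}h_j^P-e^{-iP'(x)}h_j^{P'}|
\le C_1\sup_{y\in3I_s(x)}|(P-P')(y)-(P-P')(x)|\lesssim\|P-P'\|_{I_s(x)},
\]
and (i) follows from \eqref{single}.

Given $\vec R$ and $\lambda$, let $g_j$ be the function in Lemma \ref{tree}(a)
for $R_j$ and $\lambda$. Suppose $I_v(x)\in\T_0(\vec R,\lambda)$. Then for one
and the same $j$, all the $I_s(x)$ with $0\le s\le v$ belong to
$\T_0(R_j,\lambda)$. For these $s$, replacing $h_j^{R_j}$ by $g_j$ changes $z_s$
by $O(e_s)$. Since $|g_j|\lesssim\lambda$, \eqref{single} gives (ii). By
Corollary \ref{exp}, (iii) holds with
\[
G:=\sum_{j=1}^n\sup_{s(J)\le u\le v}\Big|\sum_{s=u}^v
T_s(h_1^{R_1},\dots,g_j,\dots,h_n^{R_n})\Big|.
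\]
Lemma \ref{chain} and \eqref{marc} now bound the integral in
Proposition \ref{discrete} by a constant times
\[
\int_{I_0}W+\int_{I_0}\sup_{\vec P}\sum_{s=0}^Se_s(x,\vec P)\,dx
\lesssim\Big(1+\sum_{k\ge1}\omega(2^{-k})\Big)\log B\lesssim\log B.
\]
This proves the proposition. \qed

\section{Proof of Lemma \ref{tree}}\label{last}

We drop $P$ from the notation.

\emph{Part} (a). Write $h=h_j^P$. For $\tau>0$, let $\LL_\tau$ be the family of
maximal cubes $L\in\DD$ with $\Lambda(L)>\tau$. By \eqref{lam}, a cube $L$ of
positive generation belongs to $\LL_\tau$ exactly when
\begin{equation}\label{stop}
\Lambda(\widehat L)\le\tau<\Lambda(L).
\end{equation}
Let $g^\tau$ equal $\av h_L$ on the cubes $L\in\LL_\tau$ of positive generation,
$0$ on those of generation $0$, and $h$ elsewhere. Since $h$ is constant on small
dyadic cubes, \eqref{dom} shows that $|g^\tau|\le\tau$. Also $g^\tau=h$ for
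$\tau\ge C_1$.

Every cube of $\LL_{2\tau}$ lies in a cube of $\LL_\tau$. So $g^{2\tau}-g^\tau$
is supported on the cubes of $\LL_\tau$, is bounded by $3\tau$, and has mean zero
on each of them of positive generation. Put $\tau_0:=3^d\lambda$ and
\[
g_j:=\frac1{\log2}\int_{\tau_0}^{2\tau_0}g^\tau\frac{d\tau}\tau,
\qquad\text{so that}\qquad
h-g_j=\frac1{\log2}\int_{\tau_0}^\infty(g^{2\tau}-g^\tau)\frac{d\tau}\tau.
\]
Clearly $|g_j|\le2\tau_0$.

Let $x\in I\in\T_0(P,\lambda)$ and $s=s(I)$. Since $\sigma_0(I)\le\lambda$, every
neighbour $I'$ of $I$ has $\Lambda(I')\le\tau_0$. Hence for $\tau\ge\tau_0$, each
cube of $\LL_\tau$ meeting $3I$ lies strictly inside a neighbour of $I$. By
\eqref{zero} and \eqref{stop},
\begin{align*}
|T_s(\dots,h-g_j,\dots)(x)|
&\lesssim\int_{\tau_0}^\infty\sum_{L\in\LL_\tau,\ L\subset3I}
\omega(2^s\ell(L))\frac{|L|}{|I|}\,d\tau\\
&\le\sum_{L\subset3I,\ s(L)>s}\omega(2^s\ell(L))\frac{|L|}{|I|}
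\big(\Lambda(L)-\Lambda(\widehat L)\big).
\end{align*}
The last sum equals $3^d\sum_{k\ge1}\omega(2^{-k})\alpha_k(I)$, as required.

\emph{Part} (b). By the John--Nirenberg inequality for Carleson sequences, it is
enough to show that for every $J\in\DD_0$
\begin{equation}\label{carl}
\sum_{I\in\T_k(P,\lambda),\ I\subseteq J}\alpha_k(I)|I|\lesssim\lambda|J|.
\end{equation}
Let $\mathcal E$ be the set of all neighbours of the cubes in this sum. Each
$I'\in\mathcal E$ lies in $3J$ and satisfies
$\av{\Lambda_{s(I')+k}}_{I'}\le3^d\lambda$. If $I'\in\mathcal E$ is smaller than
$J$, then $\widehat{I'}\in\mathcal E$. Indeed, trees are closed under passing to
parents, and parents of neighbours are neighbours.

Let $\mathcal E^*$ be the set of cubes in $\mathcal E$ which have a child outside
$\mathcal E$. By the preceding remark these children are pairwise disjoint, so
$\sum_{\mathcal E^*}|I'|\le6^d|J|$.

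The left side of \eqref{carl} is at most
\[
\int\sum_{I'\in\mathcal E,\ I'\ni y}
\big(\Lambda_{s(I')+k}(y)-\Lambda_{s(I')+k-1}(y)\big)\,dy.
\]
For fixed $y$ the sum telescopes. It is at most $\Lambda_{s(I')+k}(y)$, where
$I'$ is the smallest cube of $\mathcal E$ containing $y$, and this cube belongs
to $\mathcal E^*$. The integral is therefore at most
\[
\sum_{I'\in\mathcal E^*}\int_{I'}\Lambda_{s(I')+k}
\le3^d\lambda\sum_{I'\in\mathcal E^*}|I'|\le18^d\lambda|J|.
\]
This gives \eqref{carl}, and completes the proof of all our results. \qed

\begin{thebibliography}{99}

\bibitem{A} N. Yu. Antonov, \emph{Convergence of Fourier series}, East J.
Approx. 2 (1996), 187--196.

\bibitem{AR} J. Arias de Reyna, \emph{Pointwise convergence of Fourier series},
J. London Math. Soc. 65 (2002), 139--153.

\bibitem{BDJST} L. Becker, F. van Doorn, A. Jamneshan, R. Srivastava and
C. Thiele, \emph{Carleson operators on doubling metric measure spaces},
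arXiv:2508.05563.

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert
transform}, arXiv:2603.20173.

\bibitem{CIRXY} M. Cao, G. Iba\~nez-Firnkorn, I. P. Rivera-R\'ios, Q. Xue and
K. Yabuta, \emph{A class of multilinear bounded oscillation operators on measure
spaces and applications}, arXiv:2210.09684.

\bibitem{C} L. Carleson, \emph{On convergence and growth of partial sums of
Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A
sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017),
1255--1284.

\bibitem{DHL} W. Dami\'an, M. Hormozi and K. Li, \emph{New bounds for bilinear
Calder\'on--Zygmund operators and applications}, arXiv:1512.02400.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{Breaking the
duality in the return times theorem}, Duke Math. J. 143 (2008), 281--355.

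\bibitem{DF} F. Di Plinio and A. Fragkos, \emph{The weak-type Carleson theorem
via wave packet estimates}, arXiv:2204.08051.

\bibitem{FKL} A. Fragkos, B. Krause and M. Lacey, \emph{Endpoint estimates for
Stein's purely quadratic Carleson operator}, arXiv:2609.04101.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Maximal operator and weighted
norm inequalities for multilinear singular integrals}, Indiana Univ. Math. J. 51
(2002), 1261--1276.

\bibitem{H} R. A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal
Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968,
235--255.

\bibitem{K} N. J. Kalton, \emph{Convexity, type and the three space problem},
Studia Math. 69 (1981), 247--287.

\bibitem{L} A. K. Lerner, \emph{On pointwise estimates involving sparse
operators}, New York J. Math. 22 (2016), 341--349.

\bibitem{LO} A. K. Lerner and S. Ombrosi, \emph{Some remarks on the pointwise
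sparse domination}, J. Geom. Anal. 30 (2020), 1011--1027.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and
R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the
multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009), 1222--1264.

\bibitem{LM} X. Li and C. Muscalu, \emph{Generalizations of the Carleson--Hunt
theorem I. The classical singularity case}, Amer. J. Math. 129 (2007), 983--1018.

\bibitem{Lie} V. Lie, \emph{The polynomial Carleson operator}, Ann. of Math. 192
(2020), 47--163.

\bibitem{O} OpenAI, \emph{Almost-everywhere Fourier convergence in $L\log L$},
preprint, September 2026, github.com/openai/math.

\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent
groups and singular integrals I. Oscillatory integrals}, J. Funct. Anal. 73
(1987), 179--194.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to
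Carleson's theorem}, Math. Res. Lett. 8 (2001), 789--800.

\bibitem{ZK} P. Zorin-Kranich, \emph{Maximal polynomial modulations of singular
integrals}, Adv. Math. 386 (2021), 107832.

\end{thebibliography}

\end{document}
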